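\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Fractional equations with measurable coefficients]{Fractional elliptic equations with measurable coefficients: parabolic extension and sharp Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the fractional powers $L^s=(-a^{ij}(x)\partial_{ij})^s$, $0<s<1$, for measurable, uniformly elliptic coefficients in any bounded open set. For solutions to $L^su=f$ we prove the Harnack inequality and H\"older estimates with constants independent of $s$. The Harnack inequality holds with $f\in L^p$ if and only if $p>n/(2s)$ and the Alexandroff--Bakelman--Pucci estimate holds in $L^p$ for the second order equations of the same ellipticity. The H\"older exponent is optimal up to an endpoint. In Lipschitz domains we also obtain a boundary Harnack inequality, again uniformly in $s$. The proofs rest on an extension of $u$ that solves a uniformly parabolic equation whose coefficients do not depend on $s$.
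\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study regularity for the fractional power operators
\[
L^s=(-a^{ij}(x)\partial_{ij})^s\quad\hbox{in}~\Omega,\qquad 0<s<1,
\]
when $\Omega\subset\R^n$, $n\geq1$, is any bounded open set and the coefficients are symmetric, \emph{measurable}, and satisfy, for some $0<\lambda\leq\Lambda$,
\begin{equation}\label{eq:ell}
\lambda|\xi|^2\leq a^{ij}(x)\xi_i\xi_j\leq\Lambda|\xi|^2\quad\hbox{for all}~\xi\in\R^n.
\end{equation}
Stinga and Vaughan \cite{SV1} defined $L^s$ for continuous coefficients in domains with the uniform exterior cone condition, and proved the Harnack inequality for H\"older continuous coefficients. They asked for a definition, an extension equation and a Harnack inequality in the measurable case.

The first issue is the meaning of the heat semigroup. Let $\A$ be the class of smooth symmetric matrix fields that satisfy \eqref{eq:ell} in all of $\R^n$. We take $e^{-tL}$ to be any limit of Dirichlet heat semigroups whose coefficients belong to $\A$ and converge to $a^{ij}$ almost everywhere. Such limits always exist, and in the setting of \cite{SV1} the only one is the semigroup used there. In general, Nadirashvili's example \cite{Nad} shows that limits of smooth problems can depend on the approximation. Our results hold for every choice. By the \emph{solution} to
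\begin{equation}\label{eq:Poisson}
\begin{cases}
L^su=f&\hbox{in}~\Omega\\
u=0&\hbox{on}~\partial\Omega
\end{cases}
\end{equation}
we mean the function
\begin{equation}\label{eq:negative}
u=L^{-s}f=\int_0^\infty g_s(t)\,e^{-tL}f\,dt,\qquad g_s(t)=\frac{t^{s-1}}{\Gamma(s)}.
\end{equation}
This notion includes the solutions to \eqref{eq:Poisson} in \cite{SV1,SV2}, see Section \ref{sec:powers}.

Our statements involve two quantities from the second order theory. We call $p\in[1,\infty]$ \emph{admissible} if there is $C=C(n,\lambda,\Lambda,p)$ such that
\begin{equation}\label{eq:ABP}
\|v\|_{L^\infty(B_1)}\leq C\|Lv\|_{L^p(B_1)}
\end{equation}
for all $(a^{ij})\in\A$ and all $v\in C^2(\overline{B}_1)$ vanishing on $\partial B_1$. Every $p\geq n$ is admissible by the Alexandroff--Bakelman--Pucci (ABP) estimate \cite[Theorem 9.1]{GT}. For $n\geq2$, so is every $p>n-\eps(n,\lambda,\Lambda)$, by Fabes--Stroock \cite{FS}. Next, let $\alpha_*=\alpha_*(n,\lambda,\Lambda)$ be the supremum of those $\gamma\in(0,2)\setminus\{1\}$ for which there is $C=C(n,\lambda,\Lambda,\gamma)$ such that
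\begin{equation}\label{eq:KSexp}
\|h\|_{C^\gamma(B_{1/2})}\leq C\|h\|_{L^\infty(B_1)}
\end{equation}
whenever $(a^{ij})\in\A$ and $Lh=0$ in $B_1$. Here $C^\gamma$ means $C^{1,\gamma-1}$ if $\gamma>1$. We have $\alpha_*>0$ by Krylov--Safonov \cite{KS}, and $\alpha_*>1$ if $n=2$, see \cite[Theorem 12.4]{GT}.

Our main result follows. We write $u^\pm=\max\{\pm u,0\}$.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded open set and let $a^{ij}(x)$ be symmetric, measurable and satisfy \eqref{eq:ell}. Let $0<s<1$ and let $p$ be admissible with
\[
\beta:=2s-\frac np>0.
\]
Suppose that $u$ is the solution to \eqref{eq:Poisson} with $f\in L^p(\Omega)$, and that $B_{2R}=B_{2R}(x_0)\subset\Omega$. There is $C_H=C_H(n,\lambda,\Lambda,p)$ such that, if $u\geq0$ in $B_{2R}$, then
\begin{equation}\label{eq:Harnack}
\sup_{B_R}u\leq C_H\Big(\inf_{B_R}u+(1-s)\|u^-\|_{L^\infty(\Omega)}+\frac s\beta R^\beta\|f\|_{L^p(B_{2R})}\Big).
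\end{equation}

Furthermore, let $0<\alpha<\alpha_*$, $\alpha\neq1$, and assume that either $\alpha\leq\beta$ or $f=0$ in $B_{2R}$. There is $C=C(n,\lambda,\Lambda,p,\alpha)$ such that, with no sign condition on $u$,
\begin{equation}\label{eq:Holder}
R^\alpha[u]_{C^\alpha(B_R)}\leq C\big(\|u\|_{L^\infty(\Omega)}+R^\beta\|f\|_{L^p(B_{2R})}\big).
\end{equation}
\end{thm}

For bounded $f$ we have $s/\beta=1/2$, so one Harnack constant serves for all $0<s<1$. For $s\leq1/2$ the hypothesis on $p$ is simply $p>n/(2s)$, as for the fractional Laplacian. In the plane, \eqref{eq:Holder} gives H\"older continuity of the gradient as soon as $\beta>1$.

The restrictions on $p$ and $\alpha$ are necessary even if the constants may depend on $s$.

\begin{thm}\label{thm:sharp}
Fix $0<s<1$, $1\leq p\leq\infty$ and $\Omega=B_{10}$. Consider all solutions $u$ to \eqref{eq:Poisson} with $(a^{ij})\in\A$ and $f$ bounded and continuous.
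\begin{enumerate}
\item If there is $C$ such that $\sup_{B_3}u\leq C(\inf_{B_3}u+\|f\|_{L^p(B_6)})$ whenever $u\geq0$ in $\Omega$, then $p$ is admissible and $p>n/(2s)$.
\item If $\alpha\in(0,2)\setminus\{1\}$ and there is $C$ such that $[u]_{C^\alpha(B_3)}\leq C(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^p(B_6)})$ for all these $u$, then $\alpha\leq\min\{\alpha_*,2s-n/p\}$.
\end{enumerate}
\end{thm}

At a Lipschitz boundary we can compare two solutions, even of different orders.

\begin{thm}\label{thm:BHP}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain such that
\begin{equation}\label{eq:graph}
\Omega\cap B_R(0)=\{x\in B_R(0):x_n>\varphi(x')\},\qquad\varphi(0)=0,\quad\operatorname{Lip}\varphi\leq m.
\end{equation}
For $i=1,2$, let $u_i=L^{-s_i}f_i$ be solutions as in Theorem \ref{thm:main}, defined by the same semigroup, with $u_i\geq0$ in $\Omega$ and $f_i=0$ in $\Omega\cap B_R$. There are $\kappa,C>0$, depending only on $n,\lambda,\Lambda,m$, such that
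\[
u_1(x)u_2(y)\leq Cu_1(y)u_2(x)\quad\hbox{for all}~x,y\in\Omega\cap B_{\kappa R}.
\]
\end{thm}

The closest earlier results are \cite[Theorem 1.1]{SV1} and its improvement \cite[Remark 1.3]{SV2}. The latter gives the Harnack inequality for continuous coefficients and $u\in\Dom(L^s)$. The underlying estimates for the degenerate elliptic extension, \cite[Theorem 1.3]{SV1} and \cite[Theorem 1.2]{SV2}, already allow measurable coefficients. In all of these results $f$ is bounded, and both the constants and the H\"older exponent depend on $s$. Caffarelli--Silvestre \cite{CS2} obtained estimates that are stable as $s\to1$ for symmetric kernels pointwise comparable to that of the fractional Laplacian. We make no such assumption on the kernel of $L^s$. Harnack inequalities with a term for the negative part are due to Kassmann \cite{Kas}. For the Dirichlet Laplacian, interior and boundary Harnack inequalities were proved by probabilistic methods, see Glover et al.\ \cite{Glo} and Kim--Song--Vondra\v{c}ek \cite{KSV}.

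The proofs in \cite{SV1,SV2} use the elliptic extension of \cite{CS1,ST,GMS}. We use a parabolic one. For bounded $u$ and $t>0$, set
\begin{equation}\label{eq:Et}
E_tu=\int_0^\infty P_t(r)\,e^{-rL}u\,dr,\qquad P_t(r)=\frac{\sin\pi s}{\pi}\,\frac{t^s}{r^s(t+r)}.
\end{equation}

\begin{thm}\label{thm:ext}
Let $\Omega$ and $a^{ij}(x)$ be as in Theorem \ref{thm:main}, let $u\in\Dom(L^s)$ and $f=L^su$. Then $V(x,t)=E_tu(x)$ is also given by
\begin{equation}\label{eq:Vf}
V(\cdot,t)=\int_0^\infty g_s(t+r)\,e^{-rL}f\,dr.
\end{equation}
It belongs to $\Dom(L)$ for each $t>0$, tends to $0$ uniformly as $t\to\infty$, and solves
\begin{equation}\label{eq:ext}
\begin{cases}
-\partial_tV+LV=g_s(t)f&\hbox{in}~\Omega\times\{t>0\}\\
V(\cdot,t)\to u&\hbox{uniformly as}~t\to0^+.
\end{cases}
\end{equation}
Moreover, locally uniformly in $\Omega$,
\begin{equation}\label{eq:DtN}
L^su=\Gamma(1+s)\lim_{t\to0^+}\frac{u-V(\cdot,t)}{t^s}.
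\end{equation}
If $(a^{ij})\in\A$ and $f\in C_c^\infty(\Omega)$, then $V$ is smooth in $\Omega\times\{t>0\}$ and \eqref{eq:ext} holds classically.
\end{thm}

Thus, where $f$ vanishes, $u$ is the last time slice of a solution to the heat equation run backward in $t$. If $u\geq0$, the parabolic Harnack inequality bounds $u$ from below by $V(\cdot,1)$. The opposite bound is false for general caloric functions. Here, however, \eqref{eq:Et} gives $V(\cdot,t)\leq V(\cdot,1)/t$ for $t\leq1$, for every $s$. A barrier shows that a blow-up of this rate cannot reach the interior, and so $u$ is also bounded from above in terms of $V(\cdot,1)$.

The kernel $P_t$ is classical. It is the Dynkin--Lamperti law of the overshoot of the level $t$ by an $s$-stable subordinator, see \cite[Chapter III]{Ber}. The passage of a subordinator over an exit time was used by Song--Vondra\v{c}ek \cite{SoV} to compare subordinate killed and killed subordinate processes. We are not aware of an earlier use of \eqref{eq:ext} in regularity theory. Our arguments need no probability.

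We do not decide the endpoint $\alpha=\alpha_*$ in \eqref{eq:Holder}. Also, Proposition \ref{prop:visc} shows that our estimates apply to viscosity solutions defined with test functions in $\Dom(L)$. We do not know whether $C^2$ test functions alone determine the same solutions.

Here is the plan of the paper. Section \ref{sec:powers} contains the construction of $L^s$, and Section \ref{sec:ext} treats extension problems and viscosity solutions. In Section \ref{sec:red} we reduce Theorem \ref{thm:main} to an a priori estimate. The barrier and a localization lemma are in Sections \ref{sec:barrier} and \ref{sec:loc}. The a priori estimate is proved in Section \ref{sec:proof}, and Theorems \ref{thm:sharp} and \ref{thm:BHP} in Section \ref{sec:last}.

\section{Fractional powers with measurable coefficients}\label{sec:powers}

\begin{notation}
Unless stated otherwise, $c,C>0$ depend only on $n,\lambda,\Lambda,p$, and never on $s$. Balls with no specified center are centered at the origin. We denote by $C_b(\Omega)$ the bounded continuous functions on $\Omega$, and by $C_0(\Omega)$ those that tend to zero at $\partial\Omega$. We abbreviate the $L^p$ norm over the whole domain by $\|\cdot\|_p$.
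\end{notation}

\subsection{Heat semigroup estimates for smooth coefficients}

Let $(a^{ij})\in\A$ and let $D$ be a bounded open set. The kernel of the Dirichlet heat semigroup $e^{-tL_D}$ is the increasing limit of the Dirichlet heat kernels of smooth open sets exhausting $D$. We use the following classical facts, see \cite{Fri}. The kernel is nonnegative, has mass at most $1$, and increases with $D$. For bounded $\psi$, the function $v=e^{-tL_D}\psi$ is a smooth solution to $\partial_tv+Lv=0$ in $D\times(0,\infty)$. It is continuous up to $t=0$ if $\psi\in C_b(D)$. If $\psi\in C_c^\infty(D)$, then $v$ is smooth in $D\times[0,\infty)$ and $\partial_tv=-e^{-tL_D}L\psi$. We omit the subscript when $D=\Omega$.

\begin{thm}[Krylov--Safonov \cite{KS}]\label{thm:KS}
Let $(a^{ij})\in\A$, $0<\rho<\rho'$ and $0<t_1<t_2<T$. If $v\geq0$ solves $\partial_tv+Lv=0$ in $B_{\rho'}\times(0,T)$, then
\[
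v(x,t_1)\leq Cv(y,t)\quad\hbox{for all}~x,y\in B_\rho,~t_2\leq t<T,
\]
where $C=C(n,\lambda,\Lambda,\rho,\rho',t_1,t_2,T)$. Bounded solutions of any sign satisfy interior H\"older estimates that are uniform over $\A$.
\end{thm}

The first estimate below is closely related to the heat kernel bounds of Escauriaza \cite{Esc}. We give a direct proof that applies to every admissible $p$.

\begin{lem}\label{lem:heat}
Let $(a^{ij})\in\A$, let $p$ be admissible and let $d=\operatorname{diam}D$. Then
\begin{equation}\label{eq:ultra}
\|e^{-tL_D}\psi\|_\infty\leq Ct^{-\frac n{2p}}e^{-ct/d^2}\|\psi\|_p\quad\hbox{for all}~\psi\in L^p(D),~t>0.
\end{equation}
If $\psi\in C_b(D)$ and $B_\rho(x)\subset D$, then
\begin{equation}\label{eq:local}
|e^{-tL_D}\psi(x)-\psi(x)|\leq\sup_{B_\rho(x)}|\psi-\psi(x)|+\frac{4n\Lambda t}{\rho^2}\|\psi\|_\infty.
\end{equation}
\end{lem}

\begin{proof}
For $x_0\in D$, the function $e^{-n\lambda t/d^2}(2-|x-x_0|^2/d^2)$ is a positive supersolution to the heat equation in $D$. Hence $e^{-tL_D}1\leq2e^{-n\lambda t/d^2}$. By the semigroup law, scaling and density, it is now enough to prove that $e^{-L_D}\psi\leq C\|\psi\|_p$ for $p<\infty$ and $0\leq\psi\in C_c^\infty(D)$, with $C$ independent of $D$.

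Let $B$ be a ball containing the $2$-neighborhood of $D$, and let $v=\int_0^\infty e^{-r}e^{-rL_B}\psi\,dr$. Then $v+Lv=\psi$ in $B$ and $v=0$ on $\partial B$. Let $M=\max v=v(x_0)$, and let $z\geq0$ solve $Lz=\psi$ in $B_1(x_0)$ with zero boundary values. For $\eps=(1+2n\Lambda)^{-1}$, the function
\[
b=z+M\big(1-\eps+\eps|x-x_0|^2\big)
\]
satisfies $b+Lb\geq\psi$ in $B\cap B_1(x_0)$, and $b\geq v$ on the boundary of this set. Therefore $M\leq b(x_0)$, that is, $\eps M\leq z(x_0)$. By \eqref{eq:ABP}, $M\leq C\|\psi\|_p$. For $x\in D$, Theorem \ref{thm:KS} in $B_2(x)\times(0,4)$ gives
\[
e^{-L_D}\psi(x)\leq e^{-L_B}\psi(x)\leq C\int_2^3e^{-rL_B}\psi(x)\,dr\leq Cv(x)\leq C\|\psi\|_p.
\]

For \eqref{eq:local}, compare $\pm(e^{-tL_D}\psi(y)-\psi(x))$ in $B_\rho(x)\times(0,\infty)$ with the supersolution
\[
\sup_{B_\rho(x)}|\psi-\psi(x)|+2\|\psi\|_\infty\rho^{-2}\big(|y-x|^2+2n\Lambda t\big).\qedhere
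\]
\end{proof}

\subsection{Heat semigroups for measurable coefficients}

The next definition is the semigroup form of the notion of good solution, see \cite{CEF}. Markov semigroups for measurable coefficients go back to Krylov \cite{Kry}.

\begin{defn}\label{def:semigroup}
Let $a^{ij}(x)$ be symmetric, measurable and satisfy \eqref{eq:ell} in $\Omega$. A family of operators $\{e^{-tL}\}_{t>0}$ is a \emph{heat semigroup of $L$} if there are $L_k=-a_k^{ij}\partial_{ij}$, with $(a_k^{ij})\in\A$ and $a_k^{ij}\to a^{ij}$ a.e.\ in $\Omega$, such that $e^{-tL_k}\psi\to e^{-tL}\psi$ locally uniformly in $\Omega\times(0,\infty)$ for every $\psi\in L^\infty(\Omega)$.
\end{defn}

\begin{prop}\label{prop:semigroup}
Heat semigroups of $L$ exist. Each of them has the following properties, where $p$ is any admissible exponent.
\begin{enumerate}
\item It is a semigroup of positive contractions on $L^\infty(\Omega)$, extends to $L^p(\Omega)$, and satisfies \eqref{eq:ultra} and \eqref{eq:local}. The map $t\mapsto e^{-tL}\psi$ is continuous from $(0,\infty)$ to $C_b(\Omega)$.
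\item If $\psi_k\to\psi$ in $L^p(\Omega)$, $t>0$ and $2s>n/p$, then $e^{-tL_k}\psi_k\to e^{-tL}\psi$ and $L_k^{-s}\psi_k\to L^{-s}\psi$, boundedly and locally uniformly in $\Omega$.
\item If $\Omega$ is a domain with the uniform exterior cone condition, then both limits in (2) hold in the norm of $C_0(\Omega)$.
\item If, in addition, $a^{ij}\in C(\Omega)$, then $e^{-tL}$ coincides on $C_0(\Omega)$ with the semigroup of \cite{AS} used in \cite{SV1}, which is generated by $L$ on $\{v\in C_0(\Omega)\cap W^{2,n}_{\rm loc}(\Omega):Lv\in C_0(\Omega)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $(a^{ij})$ by $\lambda I$ and mollify it to get $(a_k^{ij})$. For $\psi\in L^n(\Omega)$, the functions $e^{-tL_k}\psi$ are locally bounded and equicontinuous in $\Omega\times(0,\infty)$, by \eqref{eq:ultra} and Theorem \ref{thm:KS}. A diagonal subsequence converges for all $\psi$ in a countable dense subset of $L^n(\Omega)$. By \eqref{eq:ultra} it converges for all $\psi\in L^n(\Omega)$. This proves existence.

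For any heat semigroup, positivity, contractivity, \eqref{eq:ultra} and \eqref{eq:local} pass to the limit for bounded $\psi$. Since \eqref{eq:ultra} is uniform in $k$, density gives the extension to $L^p$ and the first limit in (2). The second follows by dominated convergence in \eqref{eq:negative}. Taking $e^{-rL_k}\psi\to e^{-rL}\psi$ in $L^n$ as the sequence in (2) gives the semigroup law. By bounded convergence, $t\mapsto e^{-tL}\psi$ is continuous into $L^n$. It is then continuous into $C_b(\Omega)$, by the semigroup law and \eqref{eq:ultra}.

For (3), let $\omega_k\in C_0(\Omega)$ solve $L_k\omega_k=1$. By \cite[Theorem 9.30 and Corollary 9.29]{GT}, these functions exist and are bounded in a fixed H\"older space on $\overline\Omega$. So they tend to zero at $\partial\Omega$ uniformly in $k$. As $e^{-tL_k}1$ is nonincreasing in $t$, the maximum principle gives
\[
t\,e^{-tL_k}1\leq\int_0^\infty e^{-rL_k}1\,dr\leq\omega_k.
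\]
Thus $|e^{-2tL_k}\psi_k|\leq t^{-1}\|e^{-tL_k}\psi_k\|_\infty\,\omega_k$. Hence the first limit in (2) holds in $C_0(\Omega)$, and so does the second by dominated convergence.

For (4), let $\mu>0$ and $\psi\in C_c^\infty(\Omega)$. Let $v=(\mu+L)^{-1}\psi\in C_0\cap W^{2,n}_{\rm loc}$ be the resolvent of \cite{AS}, and let $v_k=\int_0^\infty e^{-\mu t}e^{-tL_k}\psi\,dt$. Then $|v_k|\leq\|\psi\|_\infty\omega_k$ and
\[
(\mu+L_k)(v_k-v)=(L-L_k)v\to0\quad\hbox{in}~L^n_{\rm loc}(\Omega).
\]
The ABP estimate on subdomains exhausting $\Omega$ shows that $v_k\to v$. So the two semigroups have the same Laplace transform on a dense subset of $C_0(\Omega)$.
\end{proof}

\subsection{Definition of the fractional powers}

Fix a heat semigroup of $L$. For $0<\sigma\leq1$, formula \eqref{eq:negative} defines $L^{-\sigma}$ as a Bochner integral in $C_b(\Omega)$. By \eqref{eq:ultra}, $L^{-\sigma}$ is bounded from $L^p(\Omega)$ to $C_b(\Omega)$ when $p$ is admissible and $2\sigma>n/p$. These operators commute, and $L^{s-1}L^{-s}=L^{-1}$ because $g_{1-s}*g_s=1$.

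If $u=L^{-1}\psi$ with $\psi\in C_b(\Omega)$, then
\begin{equation}\label{eq:FTC}
u-e^{-tL}u=\int_0^te^{-rL}\psi\,dr.
\end{equation}
By \eqref{eq:local}, $\psi=\lim_{t\to0}(u-e^{-tL}u)/t$ pointwise. Hence $L^{-1}$ is injective on $C_b(\Omega)$, and so is $L^{-s}$.

\begin{defn}
For $0<\sigma\leq1$, we set $\Dom(L^\sigma)=L^{-\sigma}C_b(\Omega)$ and define $L^\sigma:\Dom(L^\sigma)\to C_b(\Omega)$ as the inverse of $L^{-\sigma}$.
\end{defn}

For $u\in\Dom(L)$ we have $L^su=L^{s-1}Lu$. By \eqref{eq:FTC} and Fubini's theorem, this is the usual formula
\begin{equation}\label{eq:Bal}
L^su=\frac1{\Gamma(-s)}\int_0^\infty\big(e^{-tL}u-u\big)\,\frac{dt}{t^{1+s}}.
\end{equation}
In \cite{SV1,SV2} the domain of $L^s$ is $L^{-s}C_0(\Omega)$. By Proposition \ref{prop:semigroup}(4), our operator extends theirs. In general the boundary condition in \eqref{eq:Poisson} is encoded in the semigroup. It is attained continuously under the uniform exterior cone condition.

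\section{Extension problems and viscosity solutions}\label{sec:ext}

Let $f\in C_b(\Omega)$. If $\phi\in C^1([0,\infty))$ has bounded derivative, then Fubini's theorem gives
\begin{equation}\label{eq:parts}
\int_0^\infty\phi(r)e^{-rL}f\,dr=L^{-1}\Big(\phi(0)f+\int_0^\infty\phi'(r)e^{-rL}f\,dr\Big).
\end{equation}
If $\mu$ is a probability density on $(0,\infty)$, then \eqref{eq:local} gives
\begin{equation}\label{eq:approx}
\int_0^\infty\tau^{-1}\mu(r/\tau)\,e^{-rL}f\,dr\to f\quad\hbox{locally uniformly as}~\tau\to0^+.
\end{equation}

\begin{lem}\label{lem:kernel}
Each $P_t$ is a probability density on $(0,\infty)$, and $(P_t*g_s)(r)=g_s(t+r)$. For bounded $\psi$ and $t,\tau>0$,
\begin{equation}\label{eq:doubling}
E_t|\psi|\leq\max\Big\{\frac t\tau,\frac\tau t\Big\}E_\tau|\psi|\qquad\hbox{and}\qquad|\partial_tE_t\psi|\leq\frac1tE_t|\psi|.
\end{equation}
\end{lem}

\begin{proof}
The first claim is the identity $\int_0^\infty y^{-s}(1+y)^{-1}dy=\pi/\sin\pi s$. The substitution $\rho=ry/(1+y)$ yields
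\[
\int_0^r\frac{(r-\rho)^{s-1}}{\rho^s(t+\rho)}\,d\rho=\int_0^\infty\frac{y^{-s}\,dy}{t+(t+r)y}=\frac\pi{\sin\pi s}\,t^{-s}(t+r)^{s-1},
\]
which is the second claim. Finally, $t\,\partial_t\log P_t(r)=s-t/(t+r)\in(-1,1)$, and \eqref{eq:doubling} follows from the positivity of the semigroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Insert $u=L^{-s}f$ in \eqref{eq:Et}. The semigroup law and Lemma \ref{lem:kernel} give \eqref{eq:Vf}. The limits as $t\to0$ and $t\to\infty$ follow by dominated convergence. The equation is \eqref{eq:parts} with $\phi(r)=g_s(t+r)$. Next,
\[
\Gamma(1+s)t^{-s}\big(g_s(r)-g_s(t+r)\big)=t^{-1}\mu(r/t),
\]
where $\mu(r)=\Gamma(1+s)(g_s(r)-g_s(1+r))$ is a probability density. So \eqref{eq:DtN} follows from \eqref{eq:approx}.

In the smooth case, $e^{-rL}f$ is smooth up to $r=0$. By interior estimates, all its derivatives decay exponentially in $r$ on compact subsets of $\Omega$. We may therefore differentiate \eqref{eq:Vf} under the integral sign. An integration by parts in $r$ gives the equation classically.
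\end{proof}

The elliptic extension equation of \cite{SV1} also remains valid, with the formula of \cite{ST,GMS}. It is not used in the rest of the paper.

\begin{prop}
Let $u\in\Dom(L^s)$ and $G(z,t)=g_s(t)e^{-s^2z^{1/s}/t}$. Then $U(\cdot,z)=\int_0^\infty G(z,t)e^{-tL}L^su\,dt$ belongs to $\Dom(L)$ for $z>0$, and
\[
-LU+z^{2-\frac1s}\partial_{zz}U=0,\qquad U(\cdot,0)=u,\qquad-\lim_{z\to0^+}\partial_zU=d_sL^su,
\]
where $d_s=s^{2s}\Gamma(1-s)/\Gamma(1+s)$ and the limit is locally uniform.
\end{prop}

\begin{proof}
For $z>0$ we have $G(z,0^+)=0$ and $\partial_tG=z^{2-1/s}\partial_{zz}G$, so the equation follows from \eqref{eq:parts}. With $\tau=z^{1/s}$, we have $-\partial_zG(z,t)=d_s\tau^{-1}\mu(t/\tau)$ for the probability density $\mu(t)=s^{2-2s}t^{s-2}e^{-s^2/t}/\Gamma(1-s)$. Now apply \eqref{eq:approx}.
\end{proof}

We call $u\in C_0(\Omega)$ a \emph{viscosity solution} to \eqref{eq:Poisson} if the following holds for every $\phi\in\Dom(L)$. At any point where $u-\phi$ attains a positive global maximum we have $L^s\phi\leq f$, and at any point where it attains a negative global minimum we have $L^s\phi\geq f$.

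\begin{prop}\label{prop:visc}
Let $\Omega$ be a domain with the uniform exterior cone condition and let $f\in C_b(\Omega)$. Then $L^{-s}f$ is the unique viscosity solution to \eqref{eq:Poisson}.
\end{prop}

\begin{proof}
If $v=L^{-s}f-\phi$ has a positive global maximum at $x$, then $E_tv(x)\leq v(x)$. By \eqref{eq:DtN}, $f(x)-L^s\phi(x)\geq0$. Minima are treated in the same way.

Let $u$ be a viscosity solution and suppose that $u>L^{-s}f$ somewhere. Then $\max(u-L^{-s}(f+\eps))=2\delta>0$ for some $\eps>0$. Set
\[
f_\tau=\frac1\tau\int_0^\tau e^{-rL}(f+\eps)\,dr=\frac1\tau L^{-1}(I-e^{-\tau L})(f+\eps),\qquad\phi_\tau=L^{-s}f_\tau\in\Dom(L).
\]
As $\tau\to0$, $f_\tau\to f+\eps$ boundedly and locally uniformly, hence in $L^{n/s}(\Omega)$. So $\phi_\tau\to L^{-s}(f+\eps)$ uniformly. For small $\tau$, the function $u-\phi_\tau$ has a positive global maximum at a point $x_\tau$ of the compact set $\{u-L^{-s}(f+\eps)\geq\delta\}$. Then $f_\tau(x_\tau)\leq f(x_\tau)$, which is impossible as $\tau\to0$. Thus $u\leq L^{-s}f$, and the reverse inequality is symmetric.
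\end{proof}

\section{Reduction of Theorem \ref{thm:main}}\label{sec:red}

We show that it suffices to prove the following normalized estimate for smooth data.

\begin{thm}\label{thm:red}
Let $(a^{ij})\in\A$, $B_2\subset\Omega$, $f\in C_c^\infty(\Omega\setminus\partial B_2)$ and $u=L^{-s}f$. Let $p$ and $\beta$ be as in Theorem \ref{thm:main}, and set
\[
F=\frac s\beta\|f\|_{L^p(B_2)},\qquad\mathcal T=\sup_{B_{7/4}}E_1u^-,\qquad M=\sup_{B_{7/4}}E_1|u|.
\]
Then
\begin{equation}\label{eq:redH}
\sup_{B_1}u\leq C\big(\inf_{B_1}u^++\mathcal T+F\big).
\end{equation}
If $0<\alpha<\alpha_*$, $\alpha\neq1$, and either $\alpha\leq\beta$ or $F=0$, then, with $C$ depending also on $\alpha$,
\begin{equation}\label{eq:redC}
\|u\|_{C^\alpha(B_1)}\leq C(M+F).
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:red}]
Replace $a^{ij}$, $u$ and $f$ by $a^{ij}(x_0+Rx)$, $u(x_0+Rx)$ and $R^{2s}f(x_0+Rx)$. This respects $\A$ and Definition \ref{def:semigroup}, so we may assume that $x_0=0$ and $R=1$.

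Let $q=p$ if $p<\infty$ and $q=n/s$ if $p=\infty$. Restricting $f$ to compact subsets of $\Omega\setminus\partial B_2$ and mollifying, we find $f_k\in C_c^\infty(\Omega\setminus\partial B_2)$ such that
\[
f_k\to f~\hbox{in}~L^q(\Omega)\quad\hbox{and}\quad\|f_k\|_{L^p(B_2)}\leq\|f\|_{L^p(B_2)}.
\]
By Proposition \ref{prop:semigroup}(2), $u_k=L_k^{-s}f_k\to u$ boundedly and locally uniformly. In particular, $u_k^-\to u^-$ and $|u_k|\to|u|$ in $L^n(\Omega)$. By the same proposition and dominated convergence in \eqref{eq:Et}, the numbers $\mathcal T$ and $M$ for $(L_k,u_k)$ converge to those for $(L,u)$. Hence $u$ satisfies \eqref{eq:redH} and \eqref{eq:redC}.

Since $M\leq\|u\|_\infty$, and $s/\beta\leq1/\alpha$ when $\alpha\leq\beta$, we get \eqref{eq:Holder}. If $u\geq0$ in $B_2$, then \eqref{eq:local} gives $e^{-rL}u^-\leq C\min\{r,1\}\|u^-\|_\infty$ in $B_{7/4}$. Therefore
\[
\mathcal T\leq C\sin(\pi s)\Big(\int_0^1r^{1-s}\,dr+\int_1^\infty r^{-1-s}\,dr\Big)\|u^-\|_\infty\leq C(1-s)\|u^-\|_\infty,
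\]
and \eqref{eq:Harnack} follows.
\end{proof}

\section{Explicit barrier}\label{sec:barrier}

For $(a^{ij})\in\A$, consider the equation
\begin{equation}\label{eq:back}
-\partial_tH+LH=0.
\end{equation}
Its parabolic boundary consists of the lateral boundary and the \emph{top} of a cylinder. We show that polynomial growth as $t\to0$ implies an interior bound.

\begin{lem}\label{lem:barrier}
Let $0<\rho<\rho'\leq2$, $1\leq T\leq2$, $N\geq0$, and let $D\subset B_{\rho'}$ be open. Let $H\in C(\overline D\times(0,T])$ be a classical solution to \eqref{eq:back} in $D\times(0,T)$ with
\[
H\leq Nt^{-2}~\hbox{in}~D\times(0,T]\quad\hbox{and}\quad H\leq0~\hbox{on}~(\partial D\cap B_{\rho'})\times(0,T].
\]
Then $H\leq CN$ in $(D\cap B_\rho)\times(0,T]$, where $C=C(n,\Lambda,\rho,\rho')$.
\end{lem}

The second hypothesis is empty when $D=B_{\rho'}$.

\begin{proof}
Let $\zeta=(\rho')^2-|x|^2$, $Q=t+\eps\zeta^2$ and $b=Q^{-2}$, where $0<\eps\leq1/16$. Then $-\partial_tb=2Q^{-3}$. Since $\eps\zeta^2\leq Q$, in $B_{\rho'}$ we have
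\[
|D_x^2b|\leq2\eps|D^2(\zeta^2)|Q^{-3}+24\eps^2\zeta^2|\nabla\zeta|^2Q^{-4}\leq C(n)\eps Q^{-3}.
\]
So $-\partial_tb+Lb\geq0$ if $\eps=\eps(n,\Lambda)$ is small. On $\partial B_{\rho'}$ we have $b=t^{-2}$. At $t=T$ we have $b\geq1/(4T^2)$, because $\eps\zeta^2\leq1\leq T$. The maximum principle in $D\times[\delta,T]$, for every $\delta>0$, gives $H\leq4Nb\leq4N\eps^{-2}\zeta^{-4}$.
\end{proof}

\section{Localization lemma}\label{sec:loc}

We remove the right hand side from \eqref{eq:ext} by subtracting the extension of the solution in a ball.

\begin{lem}\label{lem:loc}
Under the hypotheses of Theorem \ref{thm:red}, let $V=E_tu$. Then $V=H+w$ in $B_2\times[0,\infty)$, where $H$ and $w$ are continuous, are smooth for $t>0$, $H$ solves \eqref{eq:back}, and
\begin{equation}\label{eq:w}
|w|\leq CF,\qquad|\partial_tw|\leq C\beta F\,t^{\frac\beta2-1}.
\end{equation}
\end{lem}

\begin{proof}
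The restriction of $f$ to $B_2$ belongs to $C_c^\infty(B_2)$. Define
\[
w(\cdot,t)=\int_0^\infty g_s(t+r)\,e^{-rL_{B_2}}f\,dr.
\]
By Theorem \ref{thm:ext}, applied in $\Omega$ and in $B_2$, the difference $H=V-w$ solves \eqref{eq:back}. Let $\theta=n/(2p)$, so that $s-\theta=\beta/2\in(0,1)$. From \eqref{eq:ultra} and $1/\Gamma(s)\leq2s$ we obtain
\[
|w|\leq Cs\|f\|_{L^p(B_2)}\int_0^\infty r^{\frac\beta2-1}e^{-cr}\,dr\leq CF.
\]
In the same way,
\begin{align*}
|\partial_tw|&\leq Cs(1-s)\|f\|_{L^p(B_2)}\int_0^\infty(t+r)^{s-2}r^{-\theta}\,dr\\
&\leq C\beta F\,t^{\frac\beta2-1}(1-s)\Big(\frac1{1-\theta}+\frac1{1-s}\Big).
\end{align*}
Since $1-s\leq1-\theta$, this proves \eqref{eq:w}.
\end{proof}

\section{Proof of Theorem \ref{thm:red}}\label{sec:proof}

Let $V=H+w$ be as in Lemma \ref{lem:loc}.

\subsection{Harnack inequality}

By \eqref{eq:doubling} and \eqref{eq:w},
\[
-H\leq E_tu^-+CF\leq C(\mathcal T+F)t^{-2}\quad\hbox{in}~B_{7/4}\times(0,2].
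\]
By Lemma \ref{lem:barrier}, $H+N\geq0$ in $B_{3/2}\times(0,2]$, where $N=C(\mathcal T+F)$. Apply Theorem \ref{thm:KS} to $H(x,2-t)+N$ with $t_1=1$, $t_2=3/2$ and $T=2$, and let the later time tend to $2$. We get
\[
\sup_{B_{5/4}}\big(H(\cdot,1)+N\big)\leq C\inf_{B_1}\big(H(\cdot,0)+N\big)\leq C\big(\inf_{B_1}u^++\mathcal T+F\big).
\]
Since $E_1u^+=H(\cdot,1)+w(\cdot,1)+E_1u^-$, it follows that
\begin{equation}\label{eq:lower}
M_+:=\sup_{B_{5/4}}E_1u^+\leq C\big(\inf_{B_1}u^++\mathcal T+F\big).
\end{equation}

On the other hand, \eqref{eq:doubling} and \eqref{eq:w} give
\[
H\leq E_tu^++CF\leq(M_++CF)t^{-2}\quad\hbox{in}~B_{5/4}\times(0,1].
\]
By Lemma \ref{lem:barrier}, $H\leq C(M_++F)$ in $B_1\times(0,1]$. Letting $t\to0$, we find that $u\leq C(M_++F)$ in $B_1$. Together with \eqref{eq:lower}, this is \eqref{eq:redH}.\qed

\subsection{H\"older estimate}

Now let $N=M+F$. By \eqref{eq:doubling}, $|V|\leq M/t$ and $|\partial_tV|\leq M/t^2$ in $B_{7/4}\times(0,1]$. With \eqref{eq:w}, we get $|H|+|\partial_tH|\leq CNt^{-2}$ there. The coefficients do not depend on $t$, so $\partial_tH$ also solves \eqref{eq:back}. Lemma \ref{lem:barrier}, applied to $\pm H$ and $\pm\partial_tH$, gives $|H|+|\partial_tH|\leq CN$ in $B_{3/2}\times(0,1]$. Consequently,
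\begin{equation}\label{eq:Vt}
|u|\leq CN\quad\hbox{and}\quad|\partial_tV|\leq C\big(N+\beta Ft^{\frac\beta2-1}\big)\quad\hbox{in}~B_{3/2}\times(0,1].
\end{equation}

We next approximate $u$ at every scale by a solution to the local equation. Fix $x\in B_1$ and $0<r\leq1/2$. Let $h$ solve $Lh=0$ in $B_r(x)$ with $h=V(\cdot,r^2)$ on $\partial B_r(x)$. Integrating \eqref{eq:Vt} in $t$ gives
\[
|u-V(\cdot,r^2)|\leq C(Nr^2+Fr^\beta)\quad\hbox{in}~B_r(x).
\]
Since $LV=\partial_tV+g_s(t)f$, the rescaled form of \eqref{eq:ABP} and \eqref{eq:Vt} give
\begin{align*}
\|V(\cdot,r^2)-h\|_{L^\infty(B_r(x))}&\leq Cr^2\|\partial_tV(\cdot,r^2)\|_{L^\infty(B_r(x))}+Cr^{2-\frac np}g_s(r^2)\|f\|_{L^p(B_2)}\\
&\leq C(Nr^2+\beta Fr^\beta).
\end{align*}
As $\alpha<2$, and either $\alpha\leq\beta$ or $F=0$, we conclude that
\begin{equation}\label{eq:close}
\|u-h\|_{L^\infty(B_r(x))}\leq CNr^\alpha.
\end{equation}

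The rest is the standard perturbation argument, as in \cite{Caf}. Let
\[
\omega(r)=\inf_\ell\|u-\ell\|_{L^\infty(B_r(x))},
\]
where $\ell$ ranges over constants if $\alpha<1$ and over affine functions if $\alpha>1$. Choose $\gamma\in(\alpha,\alpha_*)$ with the same integer part as $\alpha$. Since $L\ell=0$, we can apply \eqref{eq:KSexp} to $h-\ell$ and subtract its Taylor polynomial at $x$. By \eqref{eq:close},
\[
\omega(\delta r)\leq C_0\delta^\gamma\omega(r)+CNr^\alpha\quad\hbox{for}~0<\delta\leq1/2.
\]
Fix $\delta$ so that $C_0\delta^\gamma\leq\delta^\alpha/2$ and iterate, starting from $\omega(1/2)\leq CN$. We obtain $\omega(r)\leq CNr^\alpha$ for all $x\in B_1$ and $0<r\leq1/2$. Campanato's characterization of H\"older spaces gives \eqref{eq:redC}. This completes the proofs of Theorems \ref{thm:red} and \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:sharp} and Theorem \ref{thm:BHP}}\label{sec:last}

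\subsection{Proof of Theorem \ref{thm:sharp}}

In this proof the constants may depend on $s$ and on the constant in the hypothesis, but not on $(a^{ij})\in\A$. For these coefficients, $C_c^\infty(\Omega)\subset\Dom(L)$.

\medskip
\noindent\textbf{Part (1).} We may assume that $p<\infty$. We claim that
\begin{equation}\label{eq:claim}
\|L^{-s}f\|_\infty\leq C\|f\|_p\quad\hbox{for all}~0\leq f\in C_c^\infty(B_1).
\end{equation}
Fix $\eta\in C_c^\infty(B_1(7e_1))$ with $0\leq\eta\leq1$ and $\eta=1$ in $B_{1/2}(7e_1)$. The function $\Psi=L^{-s}\eta$ satisfies $0<\Psi\leq C$ in $\Omega$. Let
\[
K=\max_{\overline B_1}\frac{L^{-s}f}\Psi\qquad\hbox{and}\qquad u=K\Psi-L^{-s}f.
\]
Then $u\in C_0(\Omega)\cap\Dom(L)$, $L^su=K\eta-f$ and $\min_{\overline B_1}u=0$. Suppose that $u$ has a negative global minimum at a point $x$. Then $x\notin\overline B_1$, so $L^su(x)\geq0$. But $e^{-tL}u(x)\geq u(x)$, strictly for large $t$, so \eqref{eq:Bal} gives $L^su(x)<0$. This contradiction shows that $u\geq0$ in $\Omega$. Since $\eta=0$ in $B_6$, the hypothesis yields
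\[
u(2e_1)\leq C\|f\|_p.
\]

The ball $D=B_4(5e_1)$ contains $2e_1$ and the support of $\eta$, and is disjoint from $B_1$. The functions
\[
V=E_tu\qquad\hbox{and}\qquad W=K\int_0^\infty g_s(t+r)e^{-rL_D}\eta\,dr
\]
solve the same equation in $D\times(0,\infty)$. Both tend to $0$ uniformly as $t\to\infty$, and $W=0\leq V$ on $\partial D$. Hence $V\geq W$, and so $u\geq KL_D^{-s}\eta$ in $D$. By \eqref{eq:local}, $e^{-t_0L_D}\eta(7e_1)\geq1/2$ for a small $t_0=t_0(n,\Lambda)$. By Theorem \ref{thm:KS}, $e^{-tL_D}\eta(2e_1)\geq c$ for $1\leq t\leq2$. Therefore $cK\leq u(2e_1)\leq C\|f\|_p$. Since $L^{-s}f\leq K\Psi$ in $\Omega$, the claim follows.

For $f$ as in \eqref{eq:claim}, we now have
\[
L_{B_1}^{-1}f\leq L^{-1}f=L^{s-1}L^{-s}f\leq C\|f\|_p.
\]
Given $v$ as in \eqref{eq:ABP}, choose $0\leq f_k\in C_c^\infty(B_1)$ converging to $|Lv|$ in $L^p\cap L^n$. The ABP estimate gives $|v|\leq L_{B_1}^{-1}f_k+C\|f_k-|Lv|\|_n$. Letting $k\to\infty$, we see that $p$ is admissible.

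Finally, take $L=-\lambda\Delta$. Its Dirichlet heat kernel in $B_{10}$ at $(0,y)$ is at least $ct^{-n/2}$ when $|y|^2\leq t\leq2$. By \eqref{eq:claim} and duality,
\[
y\mapsto\int_{|y|^2}^2t^{s-1-\frac n2}\,dt
\]
belongs to $L^{p'}(B_1)$. If $2s<n$, this function is at least $c|y|^{2s-n}$, which forces $p>n/(2s)$. If $2s=n$, it is unbounded, which forces $p>1=n/(2s)$. If $2s>n$, there is nothing to prove.

\medskip
\noindent\textbf{Part (2).} Fix $\zeta\in C_c^\infty(B_9)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_7$. Let $Lh=0$ and $|h|\leq1$ in $B_9$, and set $u=\zeta h$. The function $e^{-tL}u-u$ solves the heat equation in $B_7\times(0,\infty)$, is bounded by $2$, and vanishes at $t=0$. For $x\in B_6$, comparison with $2(|y-x|^2+2n\Lambda t)$ in $B_1(x)$ gives $|e^{-tL}u(x)-u(x)|\leq4n\Lambda t$. By \eqref{eq:Bal}, $|L^su|\leq C$ in $B_6$. The hypothesis then gives $[h]_{C^\alpha(B_3)}\leq C$. After scaling and covering, this is \eqref{eq:KSexp} with $\gamma=\alpha$. Thus $\alpha\leq\alpha_*$.

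Next, let $L=-\lambda\Delta$ and $u_\eps(x)=\zeta(x/\eps)$ for $0<\eps<1/3$. This semigroup is contractive in $L^p$, so
\[
\|e^{-tL}u_\eps-u_\eps\|_p\leq C\eps^{n/p}\min\{1,t/\eps^2\}.
\]
By \eqref{eq:Bal}, $\|L^su_\eps\|_p\leq C\eps^{n/p-2s}$. The hypothesis gives $\eps^{-\alpha}\leq C(1+\eps^{n/p-2s})$. Letting $\eps\to0$, we find that $\alpha\leq2s-n/p$.\qed

\subsection{Proof of Theorem \ref{thm:BHP}}

By scaling, we assume that $R=1$. For $0<\rho\leq1$, write $D_\rho=\Omega\cap B_\rho$ and $A_\rho=\rho e_n/2$. We use the local comparison theorem in Lipschitz cylinders. It is stated here with time reversed, and with the reference points moved by the interior Harnack inequality.

\begin{thm}[{See \cite{FSY}, and also \cite{Gar,DS}}]\label{thm:FSY}
Assume \eqref{eq:graph} with $R=1$ and let $(a^{ij})\in\A$. There are $0<\kappa_0<1$ and $C>0$, depending only on $n,\lambda,\Lambda,m$, with the following property. If $Z_1,Z_2\geq0$ solve \eqref{eq:back} in $D_\rho\times(\tau-\rho^2,\tau+\rho^2)$ and vanish continuously on $\partial\Omega\cap B_\rho$, then
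\[
Z_1(x,\tau)\,Z_2(A_\rho,\tau+\rho^2/2)\leq C\,Z_2(x,\tau)\,Z_1(A_\rho,\tau-\rho^2/2)\quad\hbox{for all}~x\in D_{\kappa_0\rho}.
\]
\end{thm}

Below, constants depend on $n,\lambda,\Lambda,m$ and on radii and times that are fixed in terms of these. In Steps 1 and 2 we assume that $(a^{ij})\in\A$ and $u=L^{-s}f$ with $f\in C_c^\infty(\Omega\setminus\overline B_1)$. We allow $u$ to change sign and set $\eps=\|u^-\|_\infty$.

\medskip
\noindent\textbf{Step 1: a nonnegative extension.} Let $h\in C(\overline D_1)$ solve $Lh=0$ in $D_1$ with $h=(4|x|-3)^+$ on $\partial D_1$. It exists because $D_1$ satisfies an exterior cone condition, and it does not depend on $s$ or $u$. We have $0\leq h\leq1$. A barrier at $e_n$ and a Harnack chain along the $x_n$-axis give $h(A_\rho)\geq c(\rho)$. If $\rho\leq3/4$, we can take $h$ as either function in Theorem \ref{thm:FSY}. Thus any $Z$ as in that theorem satisfies
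\begin{equation}\label{eq:comp}
c\,Z(A_\rho,\tau+\rho^2/2)\,h\leq Z(\cdot,\tau)\leq C\,Z(A_\rho,\tau-\rho^2/2)\,h\quad\hbox{in}~D_{\kappa_0\rho}.
\end{equation}

Let $V=E_tu$ and $Z=V+\eps h$. By \eqref{eq:Vf} and Proposition \ref{prop:semigroup}(3), $V$ is continuous in $\overline\Omega\times[0,\infty)$ and vanishes on $\partial\Omega$. So $Z$ solves \eqref{eq:back} in $D_1\times(0,\infty)$ and vanishes on $\partial\Omega\cap B_{3/4}$. Since $V\geq-\eps$, we have $Z\geq0$ on $\partial D_1$. Since $V\to0$ uniformly as $t\to\infty$, the maximum principle gives $Z\geq0$ in $D_1\times[0,\infty)$. Note also that
\begin{equation}\label{eq:ZE}
|Z-E_tu^+|=|\eps h-E_tu^-|\leq\eps.
\end{equation}
Set $N=E_1u^+(A_1)+\eps$. A chain of parabolic Harnack inequalities gives $cZ(A_1,2t)\leq Z(A_\rho,t)\leq CZ(A_1,t/2)$. By \eqref{eq:ZE} and \eqref{eq:doubling}, for each fixed $\rho$ and $t>0$,
\begin{equation}\label{eq:ref}
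cN-C\eps\leq Z(A_\rho,t)\leq CN.
\end{equation}

\medskip
\noindent\textbf{Step 2: comparison with $h$.} Let $\rho_1=3\kappa_0/4$, $\rho_2=\rho_1/2$ and $\kappa=\kappa_0\rho_2$. By \eqref{eq:comp} with $\rho=3/4$ and $\tau=1$, and by \eqref{eq:ref}, we have $Z(\cdot,1)\leq CN$ in $D_{\rho_1}$. Then \eqref{eq:ZE} and \eqref{eq:doubling} give $Z\leq CN/t$ in $D_{\rho_1}\times(0,1]$. By Lemma \ref{lem:barrier},
\[
0\leq Z\leq CN\quad\hbox{in}~\overline D_{\rho_2}\times[0,1].
\]
Solve \eqref{eq:back} in $D_{\rho_2}\times(-1,1)$ with the continuous data $Z(x,\max\{t,0\})$ on the parabolic boundary. By uniqueness, the solution equals $Z$ for $t\geq0$, and we still call it $Z$. It satisfies $0\leq Z\leq CN$ and vanishes on $\partial\Omega\cap B_{\rho_2}$. Now apply \eqref{eq:comp} with $\rho=\rho_2$ and $\tau=0$, using \eqref{eq:ref} for the lower bound. As $Z(\cdot,0)=u+\eps h$, we arrive at
\begin{equation}\label{eq:final}
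(cN-C\eps)\,h\leq u\leq CNh\quad\hbox{in}~D_\kappa.
\end{equation}

\medskip
\noindent\textbf{Step 3: approximation.} Let $u_1,u_2$ be as in the statement. As in Section \ref{sec:red}, approximate $f_i$ by $f_{i,k}\in C_c^\infty(\Omega\setminus\overline B_1)$, and set $u_{i,k}=L_k^{-s_i}f_{i,k}$. By Proposition \ref{prop:semigroup}(3), $u_{i,k}\to u_i\geq0$ uniformly in $\Omega$. So the numbers $\eps_{i,k}$ in \eqref{eq:final} tend to $0$, and the numbers $N_{i,k}$ are bounded. The function $h_k$ is the same for $i=1,2$. Fix $x,y\in D_\kappa$ and pass to a subsequence along which $N_{i,k}\to N_i$, $h_k(x)\to h_x$ and $h_k(y)\to h_y$. Then \eqref{eq:final} gives
\[
u_1(x)u_2(y)\leq C^2N_1N_2h_xh_y\leq(C/c)^2u_1(y)u_2(x),
\]
which proves the theorem.\qed

\end{document}
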